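\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\Sp{\mathrm{Sp}}
\def\spa{\mathfrak{sp}}
\def\D{\mathrm{d}}
\def\JJ{\mathcal{J}}
\def\Ab{\mathcal{A}}
\def\En{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{The Siegel--Jacobi space: geodesics, integrability and distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Siegel--Jacobi space $\HH_{n,m}$ is the homogeneous K\"ahler manifold on which Jacobi forms are defined. It is not symmetric, and J.-H.~Yang has posed the problem of finding all of its geodesics explicitly. We solve this problem for all $n$ and $m$ and all values of the two metric parameters. Every geodesic is obtained from the triangular factorization of $\exp(tL_0(\lambda))$, where $L_0(\lambda)$ is a matrix of size $2n+m$ that is linear in the initial velocity. For an open and dense set of velocities, we evaluate the result in finite terms with Riemann theta functions. For $n=m=1$, we list all geodesics by means of Weierstrass and elementary functions. We also prove that the geodesic flow is Liouville integrable, with integrals that are polynomial in the momenta. Finally, we give a variational formula for the distance and show that, unlike in the Siegel space, two points may be joined by more than one geodesic.
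\end{abstract}

\section{Introduction}

This paper is about the \emph{Siegel--Jacobi space} of degree $n$ and index $m$,
\[
\HH_{n,m}:=\HH_n\times\C^{m\times n},\qquad
\HH_n:=\{\Omega=X+iY\in\C^{n\times n}\mid \Omega^T=\Omega,\ Y>0\}.
\]
Write its points as $(\Omega,Z)$ and put $\Psi:=\D Z-(\operatorname{Im}Z)Y^{-1}\D\Omega$. For all $A,B>0$, the Jacobi group acts transitively by isometries of the K\"ahler metric \cite{Yang07,YangYin}
\begin{equation}\label{eq:yang}
\D s^2_{A,B}=A\tr\big(Y^{-1}\D\Omega\,Y^{-1}\D\overline\Omega\big)+B\tr\big(\Psi\,Y^{-1}\overline\Psi^{\,T}\big).
\end{equation}
Arithmetic quotients of $\HH_{n,m}$ are the fibre powers of universal families of abelian varieties. In quantum optics, $\HH_{n,1}$ parameterizes the squeezed coherent states of $n$ modes.

The geodesics and the distance function of $\HH_n$ were found by Siegel \cite{Siegel}. Yang's list of open problems \cite{Yang19} begins with the corresponding tasks for \eqref{eq:yang}: Problem~1 asks for all geodesics explicitly, and Problem~2 asks for the distance.

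\paragraph{Related work and state of the art}
Berceanu derived the geodesic equations for $m=1$ \cite{Ber16,Ber21}. He notes in \cite{Ber21} that they remain unintegrated there, even for $n=m=1$. He also showed that not all geodesics of $\HH_{1,1}$ are orbits of one-parameter groups, and studied those that are \cite{Ber19}. Erjavec and Inoguchi \cite{ErjavecInoguchi} study geodesics of the same space, in particular the homogeneous ones, under the name $\mathrm F^4$. The multivariate normal distributions with the Fisher metric form a totally geodesic submanifold of $\HH_{n,1}$. Their geodesics were found by Eriksen \cite{Eriksen}, and Kobayashi \cite{Kobayashi} explained his formula by a Riemannian submersion, a block Cholesky decomposition and a Lax pair. We know of no previous solution on $\HH_{n,m}$ itself.

Our tools come from the theory of integrable systems. Solving Lax equations by factorization in a loop group, and the accompanying involution argument, go back to Adler, Kostant and Symes and to \cite{AdlerMoerbeke,ReymanSTS}. The reduced equation that we meet is a non-abelian loop Toda equation, of the kind classified in \cite{NirovRazumov}. The use of theta functions follows Krichever \cite{Krichever} and Fay \cite{Fay}.

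\paragraph{Main original contributions}
We identify the geodesic equations of $\HH_{n,m}$ with a Lax equation in a twisted loop algebra of $\mathfrak{gl}(2n+m)$. This yields a formula for every geodesic (Theorem~\ref{thm:main}) and thereby answers Problem~1. The formula becomes a finite expression in theta functions whenever the Lax matrix has simple spectrum (Theorem~\ref{thm:theta}). For $n=m=1$, we list all cases (Proposition~\ref{prop:elliptic}).

Furthermore, we prove that the geodesic flow is Liouville integrable for all $n$ and $m$ (Theorem~\ref{thm:liouville}). On Problem~2 our results are partial: we obtain an exact variational formula and bounds on the injectivity radius, but no closed form for the distance.

\paragraph{Organisation}
Section~\ref{sec:space} sets up real coordinates and the Lax equation. The geodesics are computed in Section~\ref{sec:geodesics}, and integrability is proved in Section~\ref{sec:flow}. Section~\ref{sec:plane} works out the case $n=m=1$. The distance is treated in Section~\ref{sec:distance}, and Section~\ref{sec:conclusion} sums up.

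\section{The Siegel--Jacobi space}\label{sec:space}

Let $J:=\left[\begin{smallmatrix}0&I_n\\-I_n&0\end{smallmatrix}\right]$. We denote by $\Sp(2n,\R)$ the group of real matrices with $C^TJC=J$, and by $\spa(2n,\R)$ its Lie algebra.

\subsection{Metric and geodesic equations}

Write $Z=a\Omega+b$ with $a,b\in\R^{m\times n}$, and define
\begin{equation}\label{eq:coords}
Q:=\begin{bmatrix}I&X\\0&I\end{bmatrix}\begin{bmatrix}Y&0\\0&Y^{-1}\end{bmatrix}\begin{bmatrix}I&0\\X&I\end{bmatrix},
\qquad
v:=\sqrt{\frac{B}{2A}}\begin{bmatrix}a^T\\b^T\end{bmatrix}\in\R^{2n\times m}.
\end{equation}
The matrix $Q$ ranges over the symmetric positive definite symplectic matrices, so that $Q^{-1}J=JQ$. In terms of its $n\times n$ blocks, the original coordinates are
\begin{equation}\label{eq:back}
\Omega=(Q_{12}+iI)Q_{22}^{-1},\qquad Z=\sqrt{2A/B}\;v^T\begin{bmatrix}\Omega\\I\end{bmatrix}.
\end{equation}
We have $\Psi=\D a\,\Omega+\D b$ and $\tr\big((Q^{-1}\D Q)^2\big)=2\tr(Y^{-1}\D\Omega\,Y^{-1}\D\overline\Omega)$. Therefore
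\begin{equation}\label{eq:metric}
g:=\frac2A\,\D s^2_{A,B}=\tr\big((Q^{-1}\D Q)^2\big)+4\tr(\D v^TQ\,\D v).
\end{equation}
The parameters $A$ and $B$ have disappeared, and we work with $g$ from now on. The group $G:=\Sp(2n,\R)\ltimes\R^{2n\times m}$ acts transitively and isometrically by
\begin{equation}\label{eq:action}
(C,w)\cdot(Q,v)=(C^{-T}QC^{-1},\,Cv+w).
\end{equation}
In particular, $g$ is complete, and it suffices to find the geodesics through $o:=(I,0)$.

We describe a tangent vector $(\dot Q,\dot v)$ by
\[
M:=Q^{-1}\dot Q\in\mathfrak p_Q:=\{D\in\spa(2n,\R)\mid QD\text{ is symmetric}\},\qquad \xi:=Q\dot v\in\R^{2n\times m}.
\]

\begin{proposition}\label{prop:equations}
A curve $(Q(t),v(t))$ is a geodesic if and only if
\begin{equation}\label{eq:geodesic}
\dot\xi=0,\qquad \dot M=\dot v\,\xi^T-J^T\xi\,\dot v^TJ .
\end{equation}
\end{proposition}

\begin{proof}
Consider a variation with fixed endpoints, and put $D:=Q^{-1}\delta Q\in\mathfrak p_Q$. Then $\delta M=\dot D+[M,D]$, and the first variation of the energy is
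\[
\int\Big(\tr\big((4\dot v\xi^T-2\dot M)D\big)-8\tr(\dot\xi^T\delta v)\Big)\D t .
\]
For $D\in\spa(2n,\R)$ and any matrix $R$, we have $\tr(RD)=-\tr(J^TR^TJD)$. Hence $4\dot v\xi^T$ may be replaced by $2(\dot v\xi^T-J^T\xi\dot v^TJ)$. This matrix lies in $\mathfrak p_Q$ because $\dot v^TJ=\xi^TJQ$, and $\dot M$ lies in $\mathfrak p_Q$ as well. The trace form is positive definite on $\mathfrak p_Q$, which gives \eqref{eq:geodesic}.
\end{proof}

\subsection{The Lax equation}

Let $N:=2n+m$, and define the $N\times N$ matrices
\[
h:=\begin{bmatrix}Q&0\\0&I_m\end{bmatrix},\qquad
E(w):=\begin{bmatrix}0&w\\w^TJ&0\end{bmatrix}\quad(w\in\R^{2n\times m}).
\]
To a tangent vector we attach the Laurent polynomial
\begin{equation}\label{eq:laxmatrix}
L(\lambda):=\diag(M,0)+\lambda E(\dot v)+\lambda^{-1}E(\xi)^T .
\end{equation}
From $\dot v^TJ=\xi^TJQ$ we obtain
\begin{equation}\label{eq:hE}
hE(\dot v)=E(\xi)h .
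\end{equation}
The action \eqref{eq:action} conjugates $L$ by $\diag(C,I_m)$. For matrix functions on the unit circle, a star denotes the pointwise adjoint, and
\[
\langle R,R'\rangle:=\frac1{2\pi}\int_0^{2\pi}\operatorname{Re}\tr\big(R(e^{i\phi})R'(e^{i\phi})\big)\D\phi .
\]
Then $\langle L,L\rangle=\tr(M^2)+4\tr(\xi^T\dot v)$ is the squared length of the tangent vector.

\begin{proposition}\label{prop:lax}
Along every geodesic, $\dot L=[\lambda E(\dot v),L]$.
\end{proposition}

\begin{proof}
We compare powers of $\lambda$. The coefficient of $\lambda^{-1}$ gives $\dot\xi=0$. By \eqref{eq:hE}, $E(\dot v)=h^{-1}E(\xi)h$ has the derivative $[E(\dot v),h^{-1}\dot h]$, which settles the coefficient of $\lambda$. For the constant term,
\[
[E(\dot v),E(\xi)^T]=\diag\big(\dot v\xi^T-J^T\xi\dot v^TJ,\ \dot v^T\xi-\xi^T\dot v\big)=\diag(\dot M,0),
\]
by \eqref{eq:geodesic} and the symmetry of $\dot v^T\xi=\dot v^TQ\dot v$.
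\end{proof}

The matrix $L$ has one more symmetry, which is needed in Sections~\ref{sec:flow} and~\ref{sec:distance}. Let $\JJ:=\diag(J,-iI_m)$, so that $\JJ^*=\JJ^{-1}=-\JJ$. Let $\mathfrak L$ be the Lie algebra of Laurent polynomials $R=\sum_jR_j\lambda^j$ with real $N\times N$ coefficients and
\begin{equation}\label{eq:twist}
R(i\lambda)^T\JJ+\JJ R(\lambda)=0 .
\end{equation}
It is closed under $R\mapsto R^*$. Separating real and imaginary parts in \eqref{eq:twist} shows that the admissible coefficients of degrees $0$ and $1$ are
\begin{equation}\label{eq:grades}
R_0\in\spa(2n,\R)\oplus\mathfrak{so}(m),\qquad R_1=E(w),\quad w\in\R^{2n\times m}.
\end{equation}
Thus \eqref{eq:laxmatrix} identifies $T_o\HH_{n,m}$ isometrically with the space of Hermitian elements of $\mathfrak L$ that involve only the degrees $-1,0,1$.

\section{The geodesics}\label{sec:geodesics}

Fix an initial velocity at $o$. It consists of a symmetric matrix $M_0\in\spa(2n,\R)$ and an arbitrary $\xi\in\R^{2n\times m}$. Its Lax matrix is
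\begin{equation}\label{eq:L0}
L_0(\lambda)=\begin{bmatrix}M_0&\lambda\xi+\lambda^{-1}J^T\xi\\ \lambda^{-1}\xi^T+\lambda\xi^TJ&0\end{bmatrix},
\end{equation}
which is Hermitian for $|\lambda|=1$.

\subsection{A formula for all geodesics}

Expand the matrix exponential in a Laurent series, and form the associated block Toeplitz matrix,
\[
\exp(tL_0(\lambda))=\sum_{j\in\mathbb Z}W_j(t)\lambda^j,\qquad T(t):=\big(W_{j-k}(t)\big)_{j,k\ge0}.
\]
We regard $T(t)$ as an operator on the Taylor coefficients of functions in the Hardy space $H^2(\C^N)$ of the unit disc. Its quadratic form is the mean of $f^*\exp(tL_0)f$ over the circle. With $\ell:=\|M_0\|_2+2\|\xi\|_2$, it follows that
\begin{equation}\label{eq:Tbounds}
e^{-\ell|t|}\le T(t)\le e^{\ell|t|}\qquad(t\in\R).
\end{equation}
In particular, $T(t)$ is invertible.

\begin{theorem}\label{thm:main}
The geodesic $(Q(t),v(t))$ that starts at $o$ with velocity $(M_0,\xi)$ is given, for all $t\in\R$, by two blocks of $T(t)^{-1}$:
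\begin{equation}\label{eq:main}
\big(T(t)^{-1}\big)_{00}=\begin{bmatrix}Q(t)^{-1}&0\\0&I_m\end{bmatrix},\qquad
\big(T(t)^{-1}\big)_{10}=-\begin{bmatrix}0&v(t)\\v(t)^TJQ(t)^{-1}&0\end{bmatrix}.
\end{equation}
All geodesics of $(\HH_{n,m},\D s^2_{A,B})$ arise from these by \eqref{eq:action} and \eqref{eq:back}.
\end{theorem}

\begin{proof}
Along the geodesic, define $F(t,\lambda)$ by
\begin{equation}\label{eq:frame}
\dot F=\lambda E(\dot v)F,\qquad F(0,\lambda)=I .
\end{equation}
Then $F$ and $\Phi:=F^{-1}=\sum_{k\ge0}\Phi_k\lambda^k$ are entire in $\lambda$, and $F=I+\lambda E(v(t))+O(\lambda^2)$. Hence $\Phi_0=I$ and $\Phi_1=-E(v)$. Proposition~\ref{prop:lax} gives $LF=FL_0$. For $|\lambda|=1$, the transpose of \eqref{eq:hE} now yields
\[
\frac{\D}{\D t}(F^*hF)=F^*\big(\lambda^{-1}E(\dot v)^Th+\dot h+\lambda hE(\dot v)\big)F=F^*hLF=(F^*hF)L_0 .
\]
Since $F^*hF=I$ at $t=0$, we obtain the factorization
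\begin{equation}\label{eq:factor}
\exp(tL_0)=F^*hF .
\end{equation}
Consequently, $\exp(tL_0)\Phi h^{-1}=F^*$. The right-hand side has constant term $I$ and no positive powers of $\lambda$. This means that
\[
\sum_{k\ge0}W_{j-k}\Phi_kh^{-1}=\delta_{j0}I\qquad(j\ge0).
\]
So the zeroth block column of $T^{-1}$ is $(\Phi_kh^{-1})_{k\ge0}$. Its first two entries are $h^{-1}$ and $-E(v)h^{-1}$.
\end{proof}

Equation \eqref{eq:factor} is a block Cholesky factorization for loops. In this sense, Theorem~\ref{thm:main} is the counterpart of the formula for normal distributions in \cite{Eriksen,Kobayashi}. Although $T(t)$ is infinite, its finite sections converge faster than any geometric sequence.

\begin{corollary}
Replace $T(t)$ in \eqref{eq:main} by its leading $\kappa\times\kappa$ block submatrix $T_\kappa(t)$, where $\kappa\ge2$. The resulting error in the spectral norm is at most
\[
e^{3\ell|t|+\beta}\,\frac{\beta^\kappa}{\kappa!},\qquad\beta:=|t|\,e^{\ell|t|}\|\xi\|_2 .
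\]
\end{corollary}

\begin{proof}
By \eqref{eq:Tbounds} and \eqref{eq:main}, $\|h^{-1}\|_2\le e^{\ell|t|}$ and $\|E(\dot v)\|_2\le e^{\ell|t|}\|\xi\|_2$. Iterating $\dot\Phi=-\lambda\Phi E(\dot v)$ gives $\|\Phi_k\|_2\le\beta^k/k!$. The part of the column $(\Phi_kh^{-1})$ with $k\ge\kappa$ therefore has norm at most $e^{\ell|t|+\beta}\beta^\kappa/\kappa!$. The error is obtained by applying $T$ to this tail, truncating, and applying $T_\kappa^{-1}$. Both operators have norm at most $e^{\ell|t|}$.
\end{proof}

\subsection{Evaluation by theta functions}

Multiplying $v$ from the right by an orthogonal matrix is an isometry, and zero columns of $\xi$ give zero columns of $v(t)$. We may therefore assume $m\le2n$ in this subsection. We call the velocity \emph{regular} if $L_0(\lambda)$ has $N$ distinct eigenvalues for some $\lambda$.

Regularity is a Zariski-open condition, and it is not void. Indeed, let $M_0=\diag(d_1,\dots,d_{2n})$ have distinct nonzero entries, and let $(I+J^T)\xi$ consist of the first $m$ columns of $\varepsilon I$. For small $\varepsilon\ne0$, the eigenvalues of $L_0(1)$ are distinct, since they are $d_j+O(\varepsilon^2)$ for $j\le 2n$ and $-\varepsilon^2/d_j+O(\varepsilon^4)$ for $j\le m$.

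Fix a regular velocity, and let $\Gamma$ be the compact, possibly disconnected, Riemann surface of
\[
\det(\mu I-L_0(\lambda))=0 .
\]
The function $\lambda$ has degree $N$ on $\Gamma$, and $\mu$ has poles only over $\lambda=0,\infty$. The map $\tau(\lambda,\mu)=(1/\bar\lambda,\bar\mu)$ is an antiholomorphic involution that exchanges $\Gamma_+:=\{|\lambda|<1\}$ and $\Gamma_-:=\{|\lambda|>1\}$. By Rellich's theorem \cite[Ch.~II, \S6]{Kato}, the eigenvalues of an analytic Hermitian family are real and analytic. Hence $\lambda$ is unramified along $\partial\Gamma_+$, and $\tau$ fixes $\partial\Gamma_+$ pointwise. In particular, $\tau$ preserves every component.

Choose a meromorphic row vector $e$ on $\Gamma$ with $eL_0=\mu e$ that is holomorphic and nowhere zero on $\overline{\Gamma_+}$. To obtain it, take a nonzero row of the adjugate of $\mu I-L_0$ on each component and multiply by a scalar function. This is possible because the differences of points of $\Gamma_-$ generate the Jacobian, so that every divisor is equivalent to one supported in $\Gamma_-$. The meromorphic differential
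\[
\varpi(p):=\frac{\D\lambda}{2\pi i\,\lambda\;e(p)e(\tau p)^*}
\]
is positive along $\partial\Gamma_+$. For real $t$, let $\mathcal H_t$ be the scalar Hardy space of $\Gamma_+$ with squared norm $\int_{\partial\Gamma_+}|\varphi|^2e^{t\mu}\varpi$. Its reproducing kernel $K_t$ is characterized by being antiholomorphic in $p$ and satisfying
\[
\varphi(q)=\int_{\partial\Gamma_+}K_t(q,p)\varphi(p)e^{t\mu(p)}\varpi(p).
\]
It vanishes if $p$ and $q$ lie on different components.

Consider one component, of genus $\gamma$. Fix a canonical homology basis, with Abel map $\Ab$, Riemann theta function $\theta$ and vector of Riemann constants $\mathcal K$. For $\gamma=0$, put $\theta=1$. We use Riemann's theorem in the following form \cite[Ch.~I]{Fay}. Let $D$ be a divisor of degree $\gamma-1$ that is not equivalent to an effective one, and let $z_0:=\Ab(D)+\mathcal K$. Then $\theta(z_0)\ne0$, and for every $q$ the zero divisor of $p\mapsto\theta(z_0+\Ab(q)-\Ab(p))$ is equivalent to $D+q$.

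We take for $D$ the part of $\dv\varpi$ that lies in $\Gamma_+$. It has degree $\gamma-1$, since $\dv\varpi$ is $\tau$-invariant and avoids $\partial\Gamma_+$. Let $\eta$ be the differential with zero $a$-periods that has the principal parts of $\D\mu$ over $\lambda=0$ and no other poles. Denote its vector of $b$-periods by $2\pi iU$.

\begin{lemma}\label{lem:kernel}
Let $q\in\Gamma_+$ lie neither in the support of $D$ nor over $\lambda=0$. There is a unique meromorphic function $\psi_q$ on its component with $\dv\psi_q\ge-D-q$ and $\operatorname{res}_q(\psi_q\varpi)=1/(2\pi i)$. For $p\in\Gamma_+$ on the same component,
\begin{equation}\label{eq:kernel}
K_t(q,p)=\psi_q(\tau p)\,\exp\Big(-t\mu(q)-t\int_q^{\tau p}\eta\Big)\,
\frac{\theta\big(z_0+tU+\Ab(q)-\Ab(\tau p)\big)\,\theta(z_0)}{\theta\big(z_0+\Ab(q)-\Ab(\tau p)\big)\,\theta(z_0+tU)} .
\end{equation}
Here the same path is used for $\eta$ and $\Ab$. At the excluded points $q$ and at zeros of the denominator, the formula holds by continuity.
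\end{lemma}

\begin{proof}
Suppose that $\dv f\ge-D$. Then $f\varpi$ and $\overline{f\circ\tau}$ are holomorphic on $\overline{\Gamma_+}$. By Cauchy's theorem, $\int_{\partial\Gamma_+}|f|^2\varpi=0$, so $f=0$. Hence Riemann's theorem applies to $D$. By Riemann--Roch, the functions with divisor at least $-D-q$ form a line, and its nonzero elements have a pole at $q$. This defines $\psi_q$. Moreover, $\dv\psi_q+D+q$ is the only effective divisor in its class. It is therefore the zero divisor of $\theta(z_0+\Ab(q)-\Ab(\cdot))$.

We have $\theta(z_0+tU)\ne0$ outside a discrete set of $t$. For such $t$, write the right-hand side of \eqref{eq:kernel} as $\psi(\tau p)$, and regard $\psi$ as a function on the whole component. It is single-valued: along the $k$th $b$-cycle, the theta quotient is multiplied by $e^{2\pi itU_k}$ and the exponential by $e^{-2\pi itU_k}$. The zeros of the denominator are cancelled by $\psi_q$. Over $\lambda=0$, the exponential equals $e^{-t\mu}$ times a nonvanishing holomorphic function.

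It follows that $\psi$ is holomorphic on $\overline{\Gamma_-}$, and that $\psi e^{t\mu}\varpi$ is holomorphic on $\overline{\Gamma_+}$ except for a simple pole at $q$ with residue $1/(2\pi i)$. By the residue theorem, $\int_{\partial\Gamma_+}\varphi\psi e^{t\mu}\varpi=\varphi(q)$ for $\varphi\in\mathcal H_t$. Since $\psi\circ\tau$ is antiholomorphic on $\overline{\Gamma_+}$ and equals $\psi$ on the boundary, it is the reproducing kernel.
\end{proof}

It remains to pass from scalar functions on $\Gamma_+$ to vector functions on the disc. The column $e^\vee(p):=e(\tau p)^*/(e(p)e(\tau p)^*)$ is a right eigenvector of $L_0$ with $ee^\vee=1$. For $\varphi\in\mathcal H_t$, put
\[
f_\varphi(z):=\sum_{\lambda(p)=z}\varphi(p)e^\vee(p).
\]
This function is meromorphic in the disc. Its poles have bounded order and lie in a fixed finite set, because $e^\vee$ is meromorphic and regular on $\partial\Gamma_+$. Each Laurent coefficient of $f_\varphi$ is a \emph{jet functional} of $\varphi$, that is, a finite linear combination of values and derivatives at fixed points. These functionals do not depend on $t$.

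Let $\rho=(\rho_1,\dots,\rho_r)$ be a basis for the span of the functionals given by the principal parts of $f_\varphi$. Let $\alpha_j(\varphi)\in\C^N$ be the coefficient of $z^j$ in the expansion of $f_\varphi$ at $0$. For tuples $\alpha,\alpha'$ of jet functionals, let $G_t(\alpha,\alpha')$ be the Gram matrix obtained by applying $\alpha$ to $K_t(q,p)$ in the variable $q$, and the complex conjugate of $\alpha'$ in the variable $p$.

\begin{theorem}\label{thm:theta}
For a regular velocity, the blocks in \eqref{eq:main} are
\begin{equation}\label{eq:schur}
\big(T(t)^{-1}\big)_{j0}=G_t(\alpha_j,\alpha_0)-G_t(\alpha_j,\rho)\,G_t(\rho,\rho)^{-1}G_t(\rho,\alpha_0),\qquad j=0,1,
\end{equation}
with $K_t$ given by \eqref{eq:kernel}. In particular, the entries of $\Omega(t)$ and $Z(t)$ are rational functions of $t$, of finitely many exponentials $e^{ct}$, and of finitely many values $(\partial^\nu\theta)(z+tU)$, with constant $c$ and $z$, of the theta functions of the components of $\Gamma$.
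\end{theorem}

\begin{proof}
For $f\in H^2(\C^N)$, let $\iota f(p):=e(p)f(\lambda(p))$. For almost all $z$ on the unit circle, the spectral theorem gives
\[
\exp(tL_0(z))=\sum_{\lambda(p)=z}e^{t\mu(p)}\frac{e(p)^*e(p)}{e(p)e(p)^*}.
\]
Hence $\iota$ is an isometry into $\mathcal H_t$ if $H^2(\C^N)$ carries the inner product defined by $T(t)$. The maps $\iota$ and $\varphi\mapsto f_\varphi$ are mutually inverse on meromorphic functions. So the image of $\iota$ is $\bigcap_i\ker\rho_i$, and $\alpha_j(\iota f)$ is the $j$th Taylor coefficient of $f$.

For the inner product defined by $T(t)$, the Gram matrix of the Taylor coefficient functionals is $T(t)^{-1}$. Their representing vectors in the image of $\iota$ are the orthogonal projections of their representing vectors in $\mathcal H_t$. This gives the Schur complement \eqref{eq:schur}.

For the last claim, note that the exponent in \eqref{eq:kernel} is $t$ times a locally holomorphic function of $(q,\tau p)\in\Gamma_+\times\Gamma_-$. The factor $K_0(q,p)/\theta(z_0+\Ab(q)-\Ab(\tau p))$ is independent of $t$. It is holomorphic as well, since it has no poles for generic $q$ and its denominator does not vanish identically for any $q$. Applying jet functionals to \eqref{eq:kernel} thus produces expressions of the stated form, and \eqref{eq:main} and \eqref{eq:back} are rational.
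\end{proof}

\section{Integrability of the geodesic flow}\label{sec:flow}

We identify the tangent and cotangent bundles by $g$. Then $(Q,M)$ parameterizes $T^*\HH_n$, and $4\xi$ is the momentum conjugate to $v$. The $2nm$ entries of $\xi$ are commuting first integrals. Since $\dim_\R\HH_{n,m}=n(n+1)+2nm$, we need $n(n+1)$ further ones.

\subsection{Commuting integrals}

The coefficients of $\det(\mu I-L(\lambda))$ with respect to $\lambda$ and $\mu$ are $G$-invariant functions on the phase space. The next proof is the Adler--Kostant--Symes argument, adapted to $G$.

\begin{lemma}\label{lem:commute}
The coefficients of $\det(\mu I-L(\lambda))$ Poisson commute.
\end{lemma}

\begin{proof}
By Newton's identities, it suffices to treat the coefficients $f_{k,j}$ of $\lambda^j$ in $\tr(L^k)$. By invariance, we may work at $o$. We use the Lie--Poisson formula for invariant functions $f,f'$ on the cotangent bundle of a homogeneous space, see \cite{Thimm}. Let $\Xi,\Xi'$ be elements of the Lie algebra of $G$ whose Killing fields at $o$ are the gradients at $L$ of the restrictions of $f,f'$ to $T_o\HH_{n,m}$. Then, up to a sign convention,
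\begin{equation}\label{eq:liepoisson}
\{f,f'\}(L)=\langle L,[\Xi,\Xi']\cdot o\rangle .
\end{equation}
The map $(D,w)\mapsto\diag(D,0)-\lambda E(w)$ realizes this Lie algebra by matrix polynomials modulo $\lambda^2$. By \eqref{eq:action}, we then have $\Xi\cdot o=-(\Xi+\Xi^*)$.

By \eqref{eq:twist}, $f_{k,j}$ vanishes unless $i^j=(-1)^k$. In that case,
\[
R:=\tfrac k2(\lambda^j+\lambda^{-j})L^{k-1}
\]
is a Hermitian element of $\mathfrak L$ that commutes with $L$. Since $f_{k,j}=f_{k,-j}$, we have $\D f_{k,j}=\langle R,\cdot\rangle$. The gradient is therefore the truncation of $R$ to the degrees $-1,0,1$. Put $R_+:=\frac12R_0+\sum_{l>0}R_l\lambda^l$. By \eqref{eq:grades} and the symmetry of $R_0$, we may take $\Xi=-R_+$ modulo $\lambda^2$.

Write $2R_+=R+\widetilde R$, where $\widetilde R:=R_+-R_+^*$ is skew-Hermitian. Define $R'$ and $\widetilde R'$ in the same way for a second function. Terms of degree at least two are orthogonal to $L$, so the right-hand side of \eqref{eq:liepoisson} equals
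\[
-2\langle L,[R_+,R'_+]\rangle=-\tfrac12\langle L,[\widetilde R,\widetilde R']\rangle=0 .
\]
The first equality holds because $R$ and $R'$ commute with $L$. The second holds because $L$ is Hermitian and $[\widetilde R,\widetilde R']$ is skew-Hermitian.
\end{proof}

Put $S:=\xi\xi^T$ and $z:=\lambda^{-2}$. A Schur complement gives $\det(\mu I-L)=\mu^m\Delta_S(z,\mu)$, where
\begin{equation}\label{eq:Delta}
\Delta_S(z,\mu):=\det\Big(\mu I-M-\frac1\mu\big(zJ^TS+Q^{-1}S+J^TSJQ+z^{-1}Q^{-1}SJQ\big)\Big).
\end{equation}
This expression makes sense for every symmetric $S$ and does not involve $m$. For $1\le k\le n$ and $0\le j<2k$, let $H_{k,j}(S)$ be its coefficient of $z^j\mu^{2n-2k-j}$. These are $n(n+1)$ functions on $T^*\HH_n$ that depend polynomially on $S$. The first of them,
\[
H_{1,0}(S)=-\tfrac12\big(\tr(M^2)+4\tr(Q^{-1}S)\big),
\]
is minus the geodesic Hamiltonian when $S=\xi\xi^T$.

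\begin{lemma}\label{lem:generic}
For every symmetric $S$, the functions $H_{k,j}(S)$ commute on $T^*\HH_n$. For some symmetric $S_0$, they are functionally independent.
\end{lemma}

\begin{proof}
For functions that do not depend on $v$, the Poisson bracket is that of $T^*\HH_n$, with $\xi$ as a parameter. Lemma~\ref{lem:commute} with $m=2n$ thus gives commutativity for positive definite $S$. The brackets are polynomial in $S$, so they vanish for all $S$.

For $D\in\spa(2n,\R)$, write $\det(\mu I-D)=\mu^{2n}+\sum_{k=1}^nc_k(D)\mu^{2n-2k}$. Choose $S$ such that $J^TS\in\spa(2n,\R)$ is regular semisimple, and expand
\[
c_k(M+sJ^TS)=\sum_jc_{k,j}(M)s^j .
\]
By the theorem of Mishchenko and Fomenko \cite{MF}, the polynomials $c_{k,j}$ with $1\le k\le n$ and $0\le j<2k$ are algebraically independent on $\spa(2n,\R)$. The image of $(Q,M)\mapsto M$ contains the open set of elements with distinct real eigenvalues. Hence the $c_{k,j}$ are functionally independent on $T^*\HH_n$.

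In \eqref{eq:Delta}, every monomial containing $z^j$ has degree at least $j$ in $S$. Equality holds only if all its factors of $S$ come from the term $zJ^TS$. Therefore
\[
H_{k,j}(\varepsilon S)=\varepsilon^jc_{k,j}+O(\varepsilon^{j+1}),
\]
and $S_0=\varepsilon S$ has the required property for small $\varepsilon\ne0$.
\end{proof}

\subsection{Completeness of the integrals}

For $m<2n$, the matrix $\xi\xi^T$ is singular, and the $H_{k,j}(\xi\xi^T)$ may be dependent. We recover the missing integrals by a limit, using an argument that goes back to Poincar\'e and Ziglin \cite{Ziglin}.

\begin{theorem}\label{thm:liouville}
For all $n,m\ge1$ and $A,B>0$, the geodesic flow of $(\HH_{n,m},\D s^2_{A,B})$ has $n(n+1)+2nm$ Poisson commuting first integrals that are independent on an open dense set. They can be chosen as polynomials in the entries of $Q$, $M$ and $\xi$.
\end{theorem}

\begin{proof}
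Let $\mathcal P$ be the algebra of functions on $T^*\HH_n$ generated by the entries of $Q$ and $M$. Its elements are rational functions of $X,Y,\dot X,\dot Y$. Treat $\xi$ and a new variable $\varepsilon$ as parameters. Let $\mathcal B_0\subset\mathcal P[\xi,\varepsilon]$ be the algebra generated by $\varepsilon$, the entries of $\xi$ and the functions $H_{k,j}(\xi\xi^T+\varepsilon S_0)$. Put
\[
\mathcal B:=\{f\in\mathcal P[\xi,\varepsilon]\mid\varepsilon^lf\in\mathcal B_0\text{ for some }l\ge0\}.
\]
By Lemma~\ref{lem:generic}, $\mathcal B$ is a Poisson commutative algebra.

Let $d:=n(n+1)$. For $f_1,\dots,f_d\in\mathcal B$, consider $\sigma:=\D f_1\wedge\dots\wedge\D f_d$, with differentials taken along $T^*\HH_n$. For the generators $H_{k,j}$, this form is nonzero, as one sees at $\xi=0$, $\varepsilon=1$. Among all choices with $\sigma\ne0$, take one for which the order $\nu$ of $\sigma$ in $\varepsilon$ is least. We claim that $\nu=0$.

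Suppose that $\nu>0$. By the Jacobian criterion, the functions $f_i^0:=f_i|_{\varepsilon=0}$ are then algebraically dependent over $\R(\xi)$. Choose a nontrivial polynomial relation $P(\xi;f_1^0,\dots,f_d^0)=0$ of least degree in the last $d$ variables. By minimality, $\partial_iP(\xi;f^0)\ne0$ for some $i$. The function $\varepsilon^{-1}P(\xi;f_1,\dots,f_d)$ belongs to $\mathcal B$. Substituting it for $f_i$ multiplies $\sigma$ by $\varepsilon^{-1}\partial_iP(\xi;f)$. This lowers the order to $\nu-1$, a contradiction.

Thus $f_1^0,\dots,f_d^0$ are independent along $T^*\HH_n$. They commute with each other and with $H_{1,0}(\xi\xi^T)$. They do not depend on $v$, so they also commute with the entries of $\xi$. Together with these entries, they form the required set. Independence holds on an open dense set by analyticity.
\end{proof}

\section{The Siegel--Jacobi half-plane}\label{sec:plane}

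For $n=m=1$, the geodesics can be listed directly. Write $\Omega=x+iy$ and $v=(v_1,v_2)^T$, so that $Z=\sqrt{2A/B}\,(v_1\Omega+v_2)$. After a rotation about $o$, the initial velocity is
\[
\dot x(0)=c,\qquad\dot y(0)=s,\qquad\xi=(k,0)^T,\quad k\ge0 .
\]
The squared speed is $2\En$, where $\En:=s^2+c^2+2k^2$.

\begin{proposition}\label{prop:elliptic}
Up to the action of $G$, the geodesics of $\HH_{1,1}$ are the following.
\begin{enumerate}
\item If $k=0$, then $v=0$ and $\Omega(t)$ is a hyperbolic geodesic.
\item If $k>0$ and $c=0$, then $x=v_2=0$ and
\[
y=\Big(\cosh\frac{\sqrt\En\,t}2+\frac s{\sqrt\En}\sinh\frac{\sqrt\En\,t}2\Big)^2,\qquad v_1=\frac1k\Big(\frac{\dot y}y-s\Big).
\]
\item If $s=0$ and $c^2=k^2>0$, then $\Omega=ct+i$ and $v=(kt,-ckt^2/2)^T$.
\item In all other cases, let $\wp$ and $\zeta$ be the Weierstrass functions with invariants
\[
g_2=\frac{\En^2}{12},\qquad g_3=\frac{c^2k^4}4-\frac{\En^3}{216}.
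\]
Define $u_0$ modulo periods by $\wp(u_0)=\En/12-k^2/2$ and $\wp'(u_0)=k^2s/2$. Then
\begin{align*}
y&=\frac{6k^2}{\En-12\wp(t+u_0)},&
v_1&=\frac2k\Big(\frac{\En t}{12}+\zeta(t+u_0)-\zeta(u_0)\Big),\\
x&=\frac1c\Big(s+kv_1-\frac{\dot y}y\Big),&
v_2&=\frac1{2k}\Big(c(y^2-x^2-1)-\frac{2x\dot y}y\Big).
\end{align*}
\end{enumerate}
\end{proposition}

\begin{proof}
Integrating \eqref{eq:geodesic} once gives $M=M_0+v\xi^T-J^T\xi v^TJ$. By \eqref{eq:coords}, the entries of this identity are
\begin{equation}\label{eq:noether}
\dot x=cy^2,\qquad \frac{\dot y}y+cx=s+kv_1,\qquad c(y^2-x^2)-\frac{2x\dot y}y=c+2kv_2 .
\end{equation}
Moreover, $\dot v=Q^{-1}\xi=(k/y)(1,-x)^T$. For $w:=1/y$, conservation of the speed and the derivative of the middle equation give
\[
\dot w^2=\En w^2-2k^2w^3-c^2,\qquad\ddot w=\En w-3k^2w^2 .
\]
The first three cases follow by substitution.

In the last case, $P:=\En/12-k^2w/2$ satisfies $\dot P^2=4P^3-g_2P-g_3$ and $\ddot P=6P^2-g_2/2$. The discriminant is
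\[
g_2^3-27g_3^2=\frac{c^2k^4}{16}\big(\En^3-27c^2k^4\big).
\]
It is positive by the inequality of arithmetic and geometric means, whose equality case is the third case above. Hence $P(t)=\wp(t+u_0)$. Integrating $\dot v_1=kw$ gives $v_1$, and \eqref{eq:noether} gives $x$ and $v_2$.
\end{proof}

\section{The distance}\label{sec:distance}

Formula \eqref{eq:factor} has a geometric meaning. The curve $\exp(tL_0)$ is a geodesic in a space of positive definite loops, and factorization projects that space onto $\HH_{n,m}$ without increasing lengths. This leads to a formula for the distance $\dist$ of $g$. The distance of $\D s^2_{A,B}$ is $\sqrt{A/2}\,\dist$.

Let $\mathcal F(v)$ be the set of power series $F=I+\lambda E(v)+O(\lambda^2)$ with real, absolutely summable coefficients and $F(i\lambda)^T\JJ F(\lambda)=\JJ$.

\begin{proposition}
For every point $(Q,v)$, with $h=\diag(Q,I_m)$,
\[
\dist\big(o,(Q,v)\big)^2=\min_{F\in\mathcal F(v)}\big\langle\log(F^*hF),\log(F^*hF)\big\rangle .
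\]
\end{proposition}

\begin{proof}
Take a minimizing geodesic parameterized on $[0,1]$. Since $\lambda E(\dot v)\in\mathfrak L$, the solution of \eqref{eq:frame} at $t=1$ lies in $\mathcal F(v)$. By \eqref{eq:factor}, it gives the value $\langle L_0,L_0\rangle=\dist^2$.

Conversely, let $F\in\mathcal F(v)$ and $W:=F^*hF$. We use the theorem of Gohberg and Krein \cite{GohbergKrein}: a positive definite loop with absolutely summable Fourier coefficients has an invertible Toeplitz operator on $\ell^1$. It factors uniquely as $F^*hF$, where $h>0$, $F(0)=I$, and $F^{\pm1}$ are power series with absolutely summable coefficients. Thus $W^t=F_t^*h_tF_t$ for $0\le t\le1$. The factors depend smoothly on $t$, since $F_t^{-1}h_t^{-1}$ is the zeroth block column of the inverse Toeplitz operator.

The loop $W$, and hence $W^t$, is fixed by the maps
\[
R(\lambda)\mapsto\overline{R(\bar\lambda)}\qquad\text{and}\qquad R(\lambda)\mapsto\JJ^{-1}R(i\lambda)^{-T}\JJ .
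\]
Both respect products, adjoints and the class of power series. By uniqueness, they fix $F_t$ and $h_t$. Applying \eqref{eq:grades} to $\log h_t$ and to the linear term of $F_t$ shows that $h_t=\diag(Q(t),I_m)$ and $F_t\in\mathcal F(v(t))$, for a curve in $\HH_{n,m}$ from $o$ to $(Q,v)$.

Write $R:=\dot F_tF_t^{-1}=\sum_{j\ge1}R_j\lambda^j$, so that $R_1=E(\dot v)$. Differentiating the factorization gives
\[
F_t(\log W)F_t^{-1}=h_t^{-1}\dot h_t+R+h_t^{-1}R^*h_t .
\]
Hence
\[
\langle\log W,\log W\rangle=\tr(M^2)+2\sum_{j\ge1}\tr(R_jh_t^{-1}R_j^Th_t)\ge\tr(M^2)+4\tr(\dot v^TQ\dot v).
\]
The curve therefore has length at most $\langle\log W,\log W\rangle^{1/2}$.
\end{proof}

In $\HH_n$, any two points are joined by exactly one geodesic \cite{Siegel}. This property does not carry over.

\begin{proposition}
Every geodesic of $(\HH_{n,m},g)$ of length at most $2\pi$ is minimizing. For all $n,m\ge1$, there are pairs of points that are joined by more than one geodesic.
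\end{proposition}

\begin{proof}
Take a unit-speed geodesic of length $t_1<2\pi$ with momentum $\xi$, and put $V(Q):=4\tr(\xi^TQ^{-1}\xi)$. Along the geodesic, $V\le1$. The energy of any curve with the same endpoints equals
\[
\int_0^{t_1}\Big(\tr(M^2)-V(Q)+4\big\|Q^{1/2}\dot v-Q^{-1/2}\xi\big\|_F^2\Big)\D t+8\tr\big(\xi^T(v(t_1)-v(0))\big),
\]
and the squared norm vanishes along the geodesic. The eigenvalues of $D\in\mathfrak p_Q$ are real and come in opposite pairs. Hence the Hessian of $V$ on $\HH_n$ is at most $\frac12V\tr(D^2)$. Since $\HH_n$ has nonpositive curvature, the first two terms have second variation at least
\[
\int_0^{t_1}\big(2|\nabla_tD|^2-\tfrac12|D|^2\big)\D t,\qquad D=Q^{-1}\delta Q .
\]
This is positive for $D\ne0$ by Wirtinger's inequality. The third term has nonnegative second variation, which is positive if $D=0$ and $\delta v\ne0$. So there are no conjugate points before length $2\pi$.

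There are no geodesic loops either. If $\xi\ne0$, then $\tr(\xi^Tv)$ is strictly increasing, and if $\xi=0$, the geodesic lies in a copy of $\HH_n$. By Klingenberg's lemma \cite[Ch.~5]{CheegerEbin}, a nearest cut point is a conjugate point or the midpoint of a geodesic loop. The first claim follows.

By \eqref{eq:geodesic}, the obvious block embedding of $\HH_{1,1}$ into $\HH_{n,m}$ is totally geodesic. Consider the geodesic $\Omega=t+i$, $v=(t,-t^2/2)^T$ from Proposition~\ref{prop:elliptic}. A translation by $v$ is conjugate to a unit translation by a symplectic matrix that moves $o$ a distance $O(\log\|v\|)$. Also, the hyperbolic distance from $i$ to $t+i$ is $O(\log t)$. The point reached at time $t$ thus has distance $O(\log t)$ from $o$. For large $t$, the geodesic is not minimizing, and a minimizing one joins the same points.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

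The geodesic equations of the Siegel--Jacobi space form a Lax equation of size $2n+m$. We solved it for every initial velocity by two blocks of an inverse Toeplitz matrix, and we evaluated these blocks with theta functions for all regular velocities. This answers the first of Yang's problems in every degree and index. The same Lax matrix shows that the geodesic flow is Liouville integrable with polynomial integrals.

For the second problem, the distance is now characterized as the minimum of an explicit functional, and the injectivity radius of $g$ is finite and at least $2\pi$. A closed formula for the distance and a description of the cut locus remain open.

\end{document}
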